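# Exceptional geometries in buildings of type $\mathsf E_8$

Claude

*Autonomous unpublished manuscript*

**Abstract** Let $\Delta$ be the long root geometry of a building of type $\mathsf E_8$ over a field of characteristic different from 2. We show that each of the geometries $\mathsf E_{6,1}$, $\mathsf E_{6,2}$, $\mathsf E_{7,1}$, $\mathsf E_{7,7}$, and the symplectic metasymplectic space $\mathsf F_{4,4}$, has exactly one full embedding in $\Delta$, up to automorphisms. No hypothesis on distances or on groups is made. We also classify the full embeddings of all metasymplectic spaces with orthogonal symplecta, split or not, whose image does not lie in a single symplecton or singular subspace of $\Delta$. They correspond to the division subalgebras of the split octonions.

## Contents

1. Introduction
2. Preliminaries and main results
3. Outline of the paper
4. Some basic properties of the exceptional geometries
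5. Embeddings that preserve a special pair
6. Embeddings that preserve no special pair
7. Proof of Theorem 2

## 1 Introduction

The exceptional buildings of rank at least 4 are usually studied through a few point-line geometries. The largest of these is $\mathsf E_{8,8}$, and the others appear in it in two ways.

(1) The last row of the Freudenthal–Tits magic square gives a chain $\mathsf F_{4,1}\subseteq\mathsf E_{6,2}\subseteq\mathsf E_{7,1}\subseteq\mathsf E_{8,8}$, together with non-split forms of its members.

(2) Taking residues gives $\mathsf E_{6,1}\subseteq\mathsf E_{7,7}\subseteq\mathsf E_{8,8}$, and a symplectic polarity gives $\mathsf F_{4,4}\subseteq\mathsf E_{6,1}$.

All these inclusions come from inclusions of algebraic groups. The basic question is whether points and lines alone force this. A full embedding need not respect distances, and there is no evident reason for any automorphism of the small geometry to extend to the large one.

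De Schepper, Sastry and Van Maldeghem [8] answered the question for $\mathsf F_{4,4}\subseteq\mathsf E_{6,1}$. In [9] they classified the metasymplectic spaces in $\mathsf E_{7,1}$ that do not lie in a singular subspace, and proved the uniqueness of $\mathsf E_{6,2}\subseteq\mathsf E_{7,1}$. To our knowledge, $\mathsf E_{7,1}$ is the largest exceptional geometry for which such a classification was available.

Here we answer the question in $\mathsf E_{8,8}$. The result also applies to every full embedding in one of the smaller members of the two chains, since such an embedding is in particular one in $\mathsf E_{8,8}$.

The division of embedded symplecta into two kinds, in Lemma 4.11, comes from Section 7 of [8]. Recognising a subgeometry by closing it under root elations is in the spirit of the theory of abstract root subgroups [16]. The main new point is a spinor computation, Lemma 6.2. It controls the embeddings in which all distances collapse, and it replaces a classification of the degenerate local configurations.

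## 2 Preliminaries and main results

Throughout, $\mathbb K$ is a field with $\operatorname{char}\mathbb K\ne2$, and $\mathbb O$ is the split octonion algebra over $\mathbb K$. We write $\mathsf X_{n,i}(\mathbb K)$ for the point-line geometry of the split building of type $\mathsf X_n$ whose points are the vertices of type $i$, in Bourbaki labeling. We put $\Delta=\mathsf E_{8,8}(\mathbb K)$, and we abbreviate "symplecton" to *symp*.

For a composition algebra $\mathbb A$ over $\mathbb K$, let $\mathsf H(\mathbb A)$ be the long root geometry attached to $\mathbb A$ in the last row of the magic square [17].

- If $\mathbb A$ is a division algebra, then $\mathsf H(\mathbb A)$ is the metasymplectic space $\mathsf F_{4,1}(\mathbb K,\mathbb A)$. In particular $\mathsf H(\mathbb K)=\mathsf F_{4,1}(\mathbb K)$.
- If $\mathbb A$ is split of dimension 2, 4 or 8, then $\mathsf H(\mathbb A)$ is $\mathsf E_{6,2}(\mathbb K)$, $\mathsf E_{7,1}(\mathbb K)$ or $\Delta$, respectively.

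Each symp of $\mathsf H(\mathbb A)$ is the quadric of the orthogonal sum of three hyperbolic planes and the norm form of $\mathbb A$.

A geometry $\Gamma$ is *fully embedded* in $\Delta$ if its points are points of $\Delta$ and each of its lines is an entire line of $\Delta$. The planes of $\Gamma$ are then planes of $\Delta$, so nothing is lost by assuming that $\Gamma$ is defined over $\mathbb K$. Two fully embedded geometries are *conjugate* if an automorphism of $\Delta$ maps one onto the other. Each composition subalgebra $A\subseteq\mathbb O$ gives a *standard copy* of $\mathsf H(A)$ in $\Delta$; see Fact 4.6.

**Theorem 1** *Let $\Gamma\cong\mathsf H(\mathbb A)$ be fully embedded in $\Delta$. If $\mathbb A$ is a division algebra, assume that $\Gamma$ lies neither in a symp nor in a singular subspace of $\Delta$. Then $\Gamma$ is conjugate to the standard copy of $\mathsf H(A)$ for a composition subalgebra $A\subseteq\mathbb O$. Two such subgeometries are conjugate as soon as they are isomorphic.*

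Thus $\mathsf E_{6,2}(\mathbb K)$ and $\mathsf E_{7,1}(\mathbb K)$ each have exactly one full embedding in $\Delta$, up to conjugacy. Under the stated proviso, $\mathsf F_{4,1}(\mathbb K,\mathbb A)$ has exactly one if $\dim\mathbb A\le4$, and none if $\dim\mathbb A=8$.

**Theorem 2** *Each of $\mathsf F_{4,4}(\mathbb K)$, $\mathsf E_{6,1}(\mathbb K)$ and $\mathsf E_{7,7}(\mathbb K)$ has exactly one full embedding in $\Delta$, up to conjugacy.*

In particular, in both theorems the stabiliser of $\Gamma$ in $\operatorname{Aut}\Delta$ induces at least the little projective group on $\Gamma$, since this is so for the standard copies.

*Remark 2.1* If $|\mathbb K|=q$ is finite, the proviso in Theorem 1 is automatic: $\Gamma$ has more than $q^{15}$ points, while symps and singular subspaces of $\Delta$ have fewer than $q^{13}$. We do not decide whether it can be dropped over infinite fields. Nor do we treat characteristic 2, or metasymplectic spaces with Hermitian symps.

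**Notation and Terminology**

- Dimensions are vector space dimensions, and we identify a vector space with its projective space.
- In an embedded geometry $\Gamma$, the set $x^\perp$ consists of $x$ and the points collinear with $x$ in $\Gamma$. For a line $L$ we put $L^\perp=\bigcap_{x\in L}x^\perp$. Relations in $\Delta$ carry a prefix, as in "$\Delta$-collinear".
- The orthogonal complement of a subspace $W$ of a quadratic space is written $W^\circ$.
- For a singular subspace $N$ of a geometry $\Omega$, the *residue* $\Omega_N$ has as points the singular subspaces containing $N$ as a hyperplane.

## 3 Outline of the paper

Section 4 lists the known facts that we use. The proof of Theorem 1 then splits according to whether some special pair of $\Gamma$ remains special in $\Delta$.

If one does, we show in Section 5 that the embedding is isometric and that $\Gamma$ is invariant under root elations of $\Delta$. Then $\Gamma$ is determined by the planes on one line, and these produce a subalgebra of $\mathbb O$.

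If none does, we show in Section 6 that $\Gamma$ lies in a symp or a singular subspace. This is the heart of the paper.

In Section 7 we prove Theorem 2 by finding a point or a line of $\Delta$ collinear with all of $\Gamma$, and projecting from it.

## 4 Some basic properties of the exceptional geometries

### 4.1 The geometries $\mathsf H(\mathbb A)$

Let $\Omega=\mathsf H(\mathbb A)$; this includes $\Omega=\Delta$. The following facts are standard. See [4], [13], [14, Chapter 17] and, for the connectivity statements, [2]. The mutual positions can be read off in an apartment.

**Fact 4.1** *Two distinct points $x,y$ are collinear, symplectic (non-collinear and in a unique symp), special (with a unique common neighbour $x\bowtie y$), or opposite (at distance 3). Symps are convex subspaces. The ends of a path $x,y,z,u$ are opposite if, and only if, $\{x,z\}$ and $\{y,u\}$ are special.*

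*If $p$ and $q$ are opposite, each line through $q$ has exactly one point not opposite $p$, and that point is special to $p$. The points opposite $p$ form a connected set, which generates $\Omega$.*

**Fact 4.2** *Let $L$ be a line of a symp $\Sigma$, and let $u\notin\Sigma$ be collinear with all points of $L$. Then one of the following holds, and (i) holds for some $u$.*

(i) *The point $u$ is collinear with no other point of $\Sigma$. It is special to every point of $\Sigma$ that is not collinear with all of $L$.*

(ii) *The points of $\Sigma$ collinear with $u$ form a maximal singular subspace $M(u)$ of $\Sigma$, and $u$ is symplectic to all other points of $\Sigma$.*

**Fact 4.3** *Two points of a point residue $\Omega_z$ are at distance 1, 2 or 3 according as the corresponding points of $\Omega$, other than $z$, are collinear, symplectic or special. At distance 3 they are called opposite.*

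*In $\Omega_z$, the points not opposite a given point form a maximal subspace, and any two points have a common opposite. If $x,y$ are at distance 2, then $y$ has a neighbour opposite $x$. If $x,y$ are opposite, each symp through $x$ has exactly one point collinear with $y$.*

**Fact 4.4** *A line residue $\Omega_L$ is the geometry of rank one elements of the Jordan algebra $H_3(\mathbb A)$. Any two of its symps meet. It contains a quadrangle, that is, four pairwise symplectic points, none of which lies in, or is collinear with a point of, the symp through two of the others.*

*The geometry $\Omega$ contains isometric subspaces isomorphic to $\mathsf H(\mathbb K)$. Every special pair lies in one of them. If a point $f$ is opposite some point of a symp $\xi$, then one of them contains $f$ and meets $\xi$ in a symp of its own.*

### 4.2 The geometry $\Delta$

The facts in this subsection express the gradings of the Lie algebra of type $\mathsf E_8$ and of the 56-dimensional module of type $\mathsf E_7$.

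**Fact 4.5** *The group $U_p$ of root elations with centre $p$ fixes all points that are equal, collinear or symplectic to $p$. If $x$ is special to $p$, then $U_p$ stabilises the line joining $x$ to $x\bowtie p$, and is transitive on its points other than $x\bowtie p$.*

A *hexagon* is a closed path $a_0,\dots,a_5$ with $a_i$ opposite $a_{i+3}$ for all $i$.

**Fact 4.6** *The group $\operatorname{Aut}\Delta$ is transitive on hexagons. Fix one, and put $L=a_0a_1$. The pointwise stabiliser of the hexagon induces on $\Delta_L$ all norm similarities of $H_3(\mathbb O)$, and all field automorphisms. The similarities are transitive on quadrangles [11].*

*For each composition subalgebra $A\subseteq\mathbb O$, the standard copy of $\mathsf H(A)$ is an isometric subspace containing the hexagon, whose planes on $L$ are the rank one elements of $H_3(A)$.*

**Fact 4.7** *Regard $\Delta$ as the set of root elements of its Lie algebra. Singular subspaces have dimension at most 8. A symp is a hyperbolic quadric spanning a space of dimension 14. Each symp, and each set of points equal or collinear to a given point, is the intersection of $\Delta$ with a linear subspace. If $u,u'$ are collinear points as in Fact 4.2(ii), then $\dim(M(u)\cap M(u'))\ge5$.*

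**Fact 4.8** *Let $N$ be a point or a line of $\Delta$, and let $C_N$ be the span of $N$ and the points collinear with all of $N$. Then $C_N/N$ is the natural module of $\Delta_N\cong\mathsf E_{7,7}(\mathbb K)$ or $\mathsf E_{6,1}(\mathbb K)$, of dimension 56 or 27. Each complement of $N$ in $C_N$ meets $\Delta$ in a copy of $\Delta_N$. The unipotent radical of the stabiliser of $N$ is transitive on these complements and acts trivially on $\Delta_N$. Every collineation of $\Delta_N$ extends to $\Delta$.*

**Fact 4.9** *Let $S$ be a symp of $\mathsf E_{7,7}(\mathbb K)$, spanning the quadratic space $\bar E$ of dimension 12. The natural module is $\bar E\oplus\mathbb S\oplus\bar E^-$, where $\mathbb S$ is a half-spin module for $\bar E$.*

*A point outside $\bar E\oplus\mathbb S$ is collinear with exactly one point $u$ of $S$, and is opposite the points of $S$ symplectic to $u$.*

*A point $(e,s)\in\bar E\oplus\mathbb S$ satisfies $e\cdot s=0$, for Clifford multiplication. If $s=0$, it lies in $S$. Otherwise $s$ is a pure spinor, and the point is collinear with exactly those points of $S$ that annihilate $s$.*

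Both $\mathsf E_{7,7}(\mathbb K)$ and the set of pure spinors are intersections of quadrics. For spinors we refer to [3].

### 4.3 Projective embeddings

**Fact 4.10**

(i) *A non-degenerate orthogonal or symplectic polar space of rank at least 3 over $\mathbb K$ has only its natural full projective embedding* [18, 8.6].

(ii) *Every full projective embedding of the symplectic dual polar space of rank 3 over $\mathbb K$ is induced by a semilinear map on its 14-dimensional Plücker module* [6, 7, 12].

(iii) *Every full projective embedding of $\mathsf D_{5,5}(\mathbb K)$ has dimension 16. Indeed, the half-spin embedding is universal* [19], *and each half-spinor is a sum of at most two pure ones.*

(iv) *The geometries $\mathsf E_{6,1}(\mathbb K)$ and $\mathsf E_{7,7}(\mathbb K)$ are generated by 27 and 56 points* [1, 5], *and $\mathsf F_{4,4}(\mathbb K)$ is generated by 26 points* [10].

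We also use that a thick polar space is generated by a point perp together with any further point. The same holds for hyperbolic quadrics.

**Lemma 4.11** *Let $\xi$ be a polar space as in Fact 4.10(i), fully embedded in $\Delta$ or in a point residue of $\Delta$. Then one of the following holds.*

(a) *The space $\xi$ spans a singular subspace. We then call $\xi$ flat.*

(b) *The space $\xi$ is orthogonal and lies in a unique symp $\Sigma(\xi)$. Its span is a non-degenerate subspace, meeting $\Sigma(\xi)$ exactly in $\xi$.*

*Proof* Suppose that $x,y\in\xi$ are not collinear in the ambient geometry. They have several common neighbours, so they lie in a unique symp $\Sigma$. By convexity, $\Sigma$ contains their common neighbours in $\xi$. Hence it contains the perp of $x$ in $\xi$, and so all of $\xi$. The quadratic form of $\Sigma$ restricts to a non-zero form on the span of $\xi$ that vanishes on $\xi$. By Fact 4.10(i), $\xi$ is a quadric, and this form is a multiple of its defining form. □

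## 5 Embeddings that preserve a special pair

In this section $\Gamma\cong\mathsf H(\mathbb A)$ is fully embedded in $\Delta$, and some special pair of $\Gamma$ is $\Delta$-special.

**Lemma 5.1** *The embedding is isometric: it preserves each of the four relations of Fact 4.1.*

*Proof* Suppose that two opposite points $x,y$ of $\Gamma_z$ are opposite in $\Delta_z$. The points of $\Gamma_z$ that are not opposite $x$ in $\Delta_z$ form a proper subspace. It contains the maximal subspace of points not opposite $x$ in $\Gamma_z$, so the two coincide. Hence every opposite of $x$ in $\Gamma_z$ is opposite $x$ in $\Delta_z$. As any two points have a common opposite, the inclusion $\Gamma_z\subseteq\Delta_z$ preserves all opposite pairs. Call such a point $z$ *regular*. By Fact 4.3, distance 2 in $\Gamma_z$ is then preserved too, so no symp through $z$ is flat.

Let $z$ be regular and let $L=zz'$ be a line of $\Gamma$. Choose a symp $\xi\supseteq L$, and a point $u\in\Gamma$ as in Fact 4.2(i). A point of $\xi$ collinear with $z$ but not with $z'$ is $\Delta$-special to $u$. So Fact 4.2(i) also holds for $u$ and $\Sigma(\xi)$. Therefore a point of $\xi$ collinear with $z'$ but not with $z$ is $\Delta$-special to $u$, and $z'$ is regular.

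By connectivity all points are regular. So symplectic and special pairs are preserved, and opposite pairs are preserved by Fact 4.1. □

In particular, $\Gamma$ is a subspace of $\Delta$, and each symp $\xi$ equals $\Gamma\cap\Sigma(\xi)$.

**Lemma 5.2** *For each $p\in\Gamma$, the group $U_p$ stabilises $\Gamma$.*

*Proof* Let $g\in U_p$ and $y\in\Gamma$. If $y$ is not opposite $p$, then $y^g\in\Gamma$ by Fact 4.5. Otherwise choose two lines through $y$ that are opposite in $\Gamma_y$, and let $a,b$ be their points special to $p$. Then $a^g$ and $b^g$ lie in $\Gamma$ and are $\Delta$-special. By Lemma 5.1 they are special in $\Gamma$, so $y^g=a^g\bowtie b^g\in\Gamma$. □

**Lemma 5.3** *Let $\Gamma'\cong\mathsf H(\mathbb A')$ also be isometrically and fully embedded. Suppose that $\Gamma$ and $\Gamma'$ share a hexagon $a_0,\dots,a_5$ and have the same planes on $a_0a_1$. Then $\Gamma=\Gamma'$.*

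*Proof* We first work in the residue at $a_0$, where $x=a_0a_1$ and $y=a_0a_5$ are opposite. The two geometries have the same points collinear with $x$. So their symps through $x$ lie in the same symps of $\Delta_{a_0}$. In such a symp $S$, both geometries have the same perp of $x$, and both contain the unique point of $S$ collinear with $y$. Hence they have the same symps through $x$, and so the same points not opposite $x$. Together with $y$, these points generate both residues. Thus $\Gamma_{a_0}=\Gamma'_{a_0}$.

Call $z\in\Gamma\cap\Gamma'$ *good* if $\Gamma_z=\Gamma'_z$ and $z$ is opposite some $q\in\Gamma\cap\Gamma'$. By Lemma 5.2, the set of good points is invariant under $U_p$ for each $p\in\Gamma\cap\Gamma'$.

Let $z$ be good, let $M$ be a line of $\Gamma$ through $z$, and let $m\in M$ be special to $q$. The point $p=m\bowtie q$ lies in $\Gamma\cap\Gamma'$ and is special to $z$. So $U_p$ is transitive on $M\setminus\{m\}$, and all these points are good. Next choose $p'\in z^\perp$ special to $m$. The group $U_{p'}$ is transitive on $M\setminus\{z\}$, so $m$ is good as well. As $a_0$ is good, connectivity gives $\Gamma=\Gamma'$. □

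**Proposition 5.4** *The geometry $\Gamma$ is conjugate to the standard copy of $\mathsf H(A)$ for some composition subalgebra $A\subseteq\mathbb O$.*

*Proof* We may assume that $\Gamma$ contains the hexagon of Fact 4.6. Put $X=\Gamma_L\subseteq\Delta_L$. By Lemma 5.1 and Fact 4.2, a quadrangle of $X$ is a quadrangle of $\Delta_L$. So we may assume that $X$ contains the diagonal idempotents $e_1,e_2,e_3$ of $H_3(\mathbb O)$ and the matrix with all entries 1.

Write $S(x,y)$ for the symp of $\Delta_L$ through a symplectic pair. Write $[1,a,b]$ for the rank one matrix with first row $(1,a,b)$; its $(2,3)$ entry is $\bar ab$. The symp $S(x,y)$ is represented by the cross product $x\times y$, and two symps $s,s'$ with $s\times s'\neq0$ meet in the single point $s\times s'$. This gives the following, for $\{i,j,k\}=\{1,2,3\}$.

- If the principal $\{i,j\}$-block of a point $x$ is non-zero, then this block is the unique point of $S(x,e_k)\cap S(e_i,e_j)$.
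- The unique point of $S([1,a,0],e_3)\cap S([1,0,b],e_2)$ is $[1,a,b]$.

Any two symps of $X$ meet, so $X$ is closed under both constructions.

By Lemma 4.11, the set $X\cap S(e_i,e_j)$ consists of all rank one $\{i,j\}$-blocks whose off-diagonal entry lies in a certain non-degenerate subspace $A_{ij}\subseteq\mathbb O$. The first construction shows that the $(i,j)$ entry of every point of $X$ lies in $A_{ij}$. In particular $1\in A_{ij}$, so $A_{ij}$ is closed under conjugation. The second construction then gives $A_{12}A_{13}\subseteq A_{23}$, and likewise for all permutations of the indices. Hence the three subspaces are equal to one composition subalgebra $A$, and $X\subseteq H_3(A)$.

The second construction also shows that $X$ contains every rank one element of $H_3(A)$ with a non-zero diagonal entry. If $A$ is a division algebra, there are no others. If $A$ is split, these points generate the geometry of rank one elements, since they include all points in general position to a given symp. So $X$ is that whole geometry, and Lemma 5.3 applies. □

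## 6 Embeddings that preserve no special pair

In Sections 6.1–6.3, $\Gamma\cong\mathsf H(\mathbb A)$ is fully embedded in $\Delta$, and no special pair of $\Gamma$ is $\Delta$-special.

### 6.1 All symps are flat

**Proposition 6.1** *If all symps of $\Gamma$ are flat, then $\Gamma$ lies in a symp or a singular subspace of $\Delta$.*

*Proof* We first show that special pairs are $\Delta$-collinear. By Fact 4.4 we may assume for this that $\mathbb A=\mathbb K$. A point residue $\Gamma_z$ is then the dual polar space of a 6-dimensional symplectic space.

Two opposite points of $\Gamma_z$ can be written $x=x_1\wedge x_2\wedge x_3$ and $y=y_1\wedge y_2\wedge y_3$, where the $H_i=\langle x_i,y_i\rangle$ are mutually orthogonal hyperbolic planes. Take a quadratic form vanishing on $\Delta_z$. Pull it back to the Plücker module by Fact 4.10(ii), and let $B$ be its polar form.

For each $v\in H_1$, the space $v\wedge H_2\wedge H_3$ lies in the span of a symp of $\Gamma_z$. By flatness, $B$ vanishes on it. Polarising in $v$, we see that $B(x,y)$ changes sign when $x_1$ and $y_1$ are exchanged. The same holds for the other two indices, so $B(x,y)=-B(y,x)$ and $B(x,y)=0$. As $\Delta_z$ is an intersection of quadrics, $x$ and $y$ are collinear in $\Delta_z$.

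Thus all non-opposite pairs of $\Gamma$ are $\Delta$-collinear. If the opposite pairs are too, then $\Gamma$ lies in a singular subspace. Otherwise let $p,q$ be opposite in $\Gamma$ and not $\Delta$-collinear. They have several common $\Delta$-neighbours, so they lie in a symp $\Sigma$.

Let $q'\in q^\perp\setminus\{q\}$ be opposite $p$. The line $qq'$ contains a point $\Delta$-collinear with $p$, and this point lies in $\Sigma$. So $q'\in\Sigma$, and $q'$ is not $\Delta$-collinear with $p$. The points opposite $p$ are connected and generate $\Gamma$, whence $\Gamma\subseteq\Sigma$. □

### 6.2 The neighbourhood of a symp that is not flat

In this subsection $\Gamma\cong\mathsf F_{4,1}(\mathbb K)$, and $\xi$ is a symp that is not flat. Put $\Sigma=\Sigma(\xi)$. Let $W'$ be the orthogonal complement of the span of $\xi$ in the span of $\Sigma$. It has dimension 7.

**Lemma 6.2** *Let $z\in\xi$ and suppose that $z^\perp\not\subseteq\Sigma$. Then there are a line $\Lambda_z$ of $\Gamma$ contained in $W'$, and a plane $\pi_z$ of $\xi$ through $z$, with the following properties.*

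(i) *Each point of $\Lambda_z$ is collinear in $\Gamma$ with $z$, and with no point of $\xi\setminus\pi_z$.*

(ii) *For each line $L$ of $\xi$ through $z$, we have $L^\perp\not\subseteq\Sigma$. The points of $\Sigma\cap W'$ that are $\Delta$-collinear with all of $L^\perp\setminus\Sigma$ lie in a plane, and they include $\Lambda_z$.*

*Proof* *Step 1: coordinates in $\Gamma_z$.* Let $U$ be a 4-dimensional space with symplectic form $\langle\cdot,\cdot\rangle$. Let $W$ be the 5-dimensional space of self-adjoint endomorphisms of $U$ of trace zero. It carries the quadratic form given by $w^2=q(w)1_U$.

Call $v\in W$ *null* if $v\neq0$ and $q(v)=0$. Then $vU=\ker v$ is a totally isotropic 2-space. It determines $v$ up to a scalar, and every totally isotropic 2-space arises in this way. For $0\ne b\in U$, the space $Wb$ is the hyperplane orthogonal to $b$, and $\{w\in W:wb=0\}$ is a totally singular 2-space.

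Let $Q$ be the symp of $\Gamma_z$ given by $\xi$. Relative to $Q$, the Plücker module is $W\oplus U\oplus W$, with the following points.

- The points of $Q$ are the vectors $(0,0,v)$ with $v$ null.
- The other points are the vectors $(v,a,w)$ with $v$ null, $a\in vU$, and
$$wvu=\langle a,u\rangle a\qquad\text{for all }u\in U.\tag{1}$$

For given $v$ and $a$, a solution $w$ exists, and it satisfies $wa=0$. The point $(v,a,w)$ is collinear with $(0,0,v)$. For each $b\in U$, some automorphism fixes $Q$ pointwise and replaces $(v,a)$ by $(v,a+vb)$.

All this follows by expanding the Plücker vector of a totally isotropic 3-space of $\langle e,f\rangle\perp U$, where $Q$ consists of the 3-spaces through $e$.

*Step 2: coordinates in $\Delta_z$.* Apply Fact 4.9 to the symp of $\Delta_z$ given by $\Sigma$. By Fact 4.10(ii), after applying a field automorphism, the embedding of $\Gamma_z$ is induced by a linear map $\varphi$. We use $\varphi$ to identify the last summand $W$ with the span of $Q$. After scaling the quadratic form, $\bar E=W\perp W'$.

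The half-spin module is $\mathbb S=U\otimes T$, where $T$ is the 8-dimensional spin module of $(W',-q)$. Clifford multiplication by $w+w'$ is $w\otimes1+1\otimes w'$. For $s\in\mathbb S$ we write $vs$ for $(v\otimes1)s$.

No point of $\Gamma_z$ is opposite a point of $Q$ in $\Delta_z$. So Fact 4.9 shows that $\varphi$ takes values in $\bar E\oplus\mathbb S$. Write
$$\varphi(v,a,w)=\bigl(e(v)+e(a)+w,\ \sigma(v)+\sigma(a)\bigr),$$
with $e$ and $\sigma$ linear on $W\oplus U$. Let $e_1$ and $e_2$ be the components of $e$ in $W$ and $W'$.

Collinearity with $(0,0,v)$ gives $v\sigma(v)=0$ and $v\sigma(a)=0$, for null $v$ and $a\in vU$. The second relation says that $\sigma(a)\in a\otimes T$ for all $a$. By linearity,
$$\sigma(a)=a\otimes s_0\qquad\text{for a fixed }s_0\in T.$$
By the first relation, the quadratic map $v\mapsto v\sigma(v)$ vanishes on null vectors. So it equals $q(v)R$ for a fixed $R\in\mathbb S$. Hence $\sigma(v)=vR$ for invertible $v$, and therefore for all $v$.

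*Step 3: the equations.* If $(v,a,w)$ is a point, then so is $(v,ta,t^2w)$ for each $t\in\mathbb K$. Fact 4.9 gives
$$\bigl(e(v)+te(a)+t^2w\bigr)\cdot\bigl(vR+t\,a\otimes s_0\bigr)=0.$$
The coefficient of $t^3$ vanishes because $wa=0$. As $|\mathbb K|\ge3$, the other three coefficients vanish too. Put $R(a)=(\langle a,\cdot\rangle\otimes1)R\in T$. Using (1), we obtain, for null $v$ and $a\in vU$,
$$e(v)\cdot vR=0,\tag{2}$$
$$e(a)\cdot vR+e(v)\cdot(a\otimes s_0)=0,\tag{3}$$
$$a\otimes R(a)+e(a)\cdot(a\otimes s_0)=0.\tag{4}$$
If $s_0=0$, then (4) gives $R=0$, so $z^\perp\subseteq\Sigma$. Hence $s_0\neq0$.

The spinors $vR+t\,a\otimes s_0$ are pure or zero for all $t$. Purity is given by quadratic equations, so $a\otimes s_0$ is pure for $a\ne0$. Its annihilator has dimension 6 and meets $W$ in dimension 2. So it projects onto a 4-space of $W'$, and this 4-space stabilises $\mathbb Ks_0$. Therefore the annihilator $N'$ of $s_0$ in $W'$ has dimension 3; that is, $s_0$ is pure.

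Choose a basis $n_1,n_2,n_3$ of a totally singular subspace of $W'$ dual to $N'$. Then $T$ has the basis
$$s_0,\quad n_is_0,\quad n_in_js_0\ (i<j),\quad n_1n_2n_3s_0.$$
Put $T_0=W's_0=\langle s_0,n_1s_0,n_2s_0,n_3s_0\rangle$. The orthogonal complement $N''$ of $N'$ in $W'$ stabilises both $\mathbb Ks_0$ and $T_0$.

*Step 4: $R$ can be made decomposable.* Equation (4) gives $R(a)+e_2(a)s_0\in\mathbb Ks_0$ for all $a$. Hence there are $b_0,\dots,b_3\in U$ with
$$R=b_0\otimes s_0+\sum_{i=1}^3b_i\otimes n_is_0,\qquad e_2(a)\equiv-\sum_{i=1}^3\langle a,b_i\rangle n_i\pmod{N''}.$$
Reading (3) modulo $U\otimes T_0$, we find
$$\langle a,b_i\rangle\,vb_j=\langle a,b_j\rangle\,vb_i\qquad(1\le i,j\le3).$$
Take $a=vb_i$. Since $\langle vb_i,b_i\rangle=0$, it follows that $\langle vb_i,b_j\rangle=0$. This holds for all null $v$, so for all $v\in W$. By the description of $Wb$ in Step 1, the vectors $b_1,b_2,b_3$ span a space of dimension at most 1.

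Composing $\varphi$ with an automorphism from Step 1, we may assume that $b_0=0$. So
$$R=b\otimes s_1\qquad\text{for some }b\in U,\ s_1\in T.$$

*Step 5: the line $\Lambda_z$.* Choose a totally singular 2-space $\ell\subseteq W$ with $\ell b=0$, and let $0\neq v\in\ell$. Then $vR=0$, and (3) reads
$$e_1(v)a\otimes s_0+a\otimes e_2(v)s_0=0\qquad(a\in vU).$$
So there is a scalar $\lambda$ with $e_2(v)s_0=-\lambda s_0$ and $e_1(v)v=\lambda v$. Taking adjoints gives $ve_1(v)=\lambda v$. The sum $e_1(v)v+ve_1(v)=2\lambda v$ is a scalar endomorphism, so $\lambda=0$. Thus $e_2(v)\in N'$. Also $e_1(v)$ annihilates $vU$, so $e_1(v)\in\mathbb Kv$.

It follows that the vectors $(v,0,-e_1(v))$, for $v\in\ell$, form a line of $\Gamma_z$, with image $\Lambda_z:=e_2(\ell)\subseteq N'$. So $\langle z,\Lambda_z\rangle$ is a plane of $\Gamma$, and $\Lambda_z$ is a line of $\Gamma$.

Let $\pi_z$ be the plane of $\xi$ corresponding to the line $\ell$ of $Q$. The point $e_2(v)$ is collinear in $\Gamma$ with the line of $\pi_z$ given by $(0,0,v)$. In a metasymplectic space, a point outside a symp is collinear with at most a line of it. This proves (i).

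*Step 6: proof of* (ii). We claim that $\Lambda_z$ annihilates all spinors $v'R+a\otimes s_0$. This is clear if $b=0$. Otherwise, given $0\neq v\in\ell$, choose a null $v'$ orthogonal to $v$ with $v'b\neq0$. Subtracting (2) for $v'$ from (2) for $v+v'$ gives $e(v)\cdot(v'b\otimes s_1)=0$. Now $e_1(v)\in\mathbb Kv$ and $vv'b=-v'vb=0$. Hence $e_2(v)s_1=0$, which proves the claim. So $\Lambda_z$ is $\Delta$-collinear with all of $z^\perp\setminus\Sigma$.

Finally, let $L$ correspond to the point $(0,0,v)$ of $Q$. The spinor parts of the planes on $L$ include all $vR+a\otimes s_0$ with $a\in vU$. Their span contains $vU\otimes s_0$. So $L^\perp\not\subseteq\Sigma$, and a vector of $W'$ annihilating all these spinors lies in the plane $N'$. □

**Corollary 6.3** *For every $z\in\xi$ we have $z^\perp\subseteq\Sigma$.*

*Proof* Suppose that this fails for $z$. Choose a line $L=zz'$ of $\xi$ not contained in $\pi_z$. As $L^\perp\not\subseteq\Sigma$, Lemma 6.2 also applies to $z'$. By (ii), the lines $\Lambda_z$ and $\Lambda_{z'}$ lie in a common plane, so they meet. Their common point lies on $\Lambda_z$ and is collinear in $\Gamma$ with $z'\notin\pi_z$. This contradicts (i). □

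### 6.3 From the neighbourhood to the whole geometry

**Proposition 6.4** *Let $\Gamma\cong\mathsf H(\mathbb A)$. If some symp $\xi$ of $\Gamma$ is not flat, then $\Gamma\subseteq\Sigma:=\Sigma(\xi)$.*

*Proof* The points opposite some point of $\xi$ generate $\Gamma$. So by Fact 4.4 we may assume that $\mathbb A=\mathbb K$. Every point then lies in a symp meeting $\xi$, by [8, Fact 5.5]. It therefore suffices to show that all symps through a given point $z\in\xi$ lie in $\Sigma$.

These symps are the points of a 6-dimensional symplectic space. The symps through a plane on $z$ form a totally isotropic line, which we call a *pencil*. We first prove two statements.

(a) *If three members of a pencil are flat, then all are.*

(b) *If three members of a pencil lie in $\Sigma$, then all do.*

Let $\pi$ be the plane of the pencil. Choose a line $L\subseteq\pi$ not through $z$, and a symp $\zeta$ with $\zeta\cap\pi=L$. The members of the pencil meet $\zeta$ in the planes $\langle L,f\rangle$, where $f$ runs over a conic in the span of $\zeta$. The member through $f$ is flat if, and only if, $f$ is $\Delta$-collinear with $z$. Since $z^\perp\subseteq\Sigma$, it lies in $\Sigma$ if, and only if, $f\in\Sigma$. By Fact 4.7 both conditions on $f$ are linear, and (a) and (b) follow.

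A pencil has at least four members. So by (a), every pencil through $\xi$ contains a second symp that is not flat. Hence there are independent, mutually orthogonal vectors $v_1,v_2,v_3$ representing symps that are not flat. Corollary 6.3 applies to each of them, with the same $\Sigma$, because $z^\perp$ lies in only one symp of $\Delta$. A symp orthogonal to $v_i$ contains a plane of $v_i$, and each of its points is collinear with a point of that plane. So it lies in $\Sigma$.

Let $v$ be orthogonal to none of the $v_i$, and scale so that $\langle v_i,v\rangle=1$. No difference $v_i-v_j$ with $i\neq j$ is a multiple of $v$. Moreover, a vector space over $\mathbb K$ is not the union of three hyperplanes. So there is a vector $u$ orthogonal to $v$ for which the three numbers $\langle v_i,u\rangle$ are distinct. The pencil spanned by $u$ and $v$ contains the three distinct symps $u-\langle v_i,u\rangle v$, and these lie in $\Sigma$. By (b), so does $v$. □

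### 6.4 Proof of Theorem 1

If no special pair of $\Gamma$ is $\Delta$-special, then $\Gamma$ lies in a symp or a singular subspace, by Propositions 6.1 and 6.4. For a division algebra $\mathbb A$ this is excluded by hypothesis. For split $\mathbb A$ it is impossible: $\Gamma$ would span a space of dimension at most 14, whereas it contains $\mathsf D_{5,5}(\mathbb K)$, contradicting Fact 4.10(iii). So Proposition 5.4 proves the first assertion.

Suppose that $\mathsf H(A)\cong\mathsf H(A')$ for composition subalgebras $A,A'\subseteq\mathbb O$. Their symps are isomorphic. After applying a field automorphism, Witt cancellation shows that the norms of $A$ and $A'$ are similar. So $A\cong A'$, and this isomorphism extends to an automorphism of $\mathbb O$; see [15, Section 1.7]. By Fact 4.6 and Lemma 5.3, the two standard copies are conjugate. □

## 7 Proof of Theorem 2

Existence follows from Fact 4.8 and [8, Theorem 1]. We prove uniqueness.

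### 7.1 The geometries $\mathsf E_{6,1}$ and $\mathsf E_{7,7}$

Let $\Gamma$ be one of these geometries, fully embedded in $\Delta$. Its symps are hyperbolic quadrics of rank $r=5$ or $r=6$. Since $2r>8$, none is flat.

Call a point $u\notin\xi$ *near* a symp $\xi$ if it is collinear in $\Gamma$ with a maximal singular subspace $D(u)$ of $\xi$. Call two symps *adjacent* if they meet in a maximal singular subspace of both. We use the following standard properties.

- The subspaces $D(u)$ form one of the two families of $\xi$, and $D(u)$ determines $\langle u,D(u)\rangle$.
- Two members of this family that meet in dimension $r-2$ come from collinear near points.
- The adjacency graph on the symps is connected. If $\xi'$ is adjacent to $\xi$, then all points of $\xi'\setminus\xi$ are near $\xi$.

**Lemma 7.1** *There is a singular subspace $N$ of $\Delta$, of dimension $7-r$, disjoint from $\Gamma$ and $\Delta$-collinear with all of $\Gamma$.*

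*Proof* Let $\xi$ be a symp with span $W$, and take complements in the span of $\Sigma=\Sigma(\xi)$. Let $u$ be near $\xi$.

Suppose that $u\in\Sigma$. Then $u\in D(u)^\circ=D(u)\oplus W^\circ$, so $\langle u,D(u)\rangle$ contains a near point lying in $W^\circ$. That point is $\Delta$-collinear with all of $\xi$, although it is symplectic in $\Gamma$ to some point of $\xi$. This is impossible, as no symp is flat.

So $u\notin\Sigma$. By Fact 4.2, $M(u)=D(u)\oplus N(u)$ with $N(u)\subseteq W^\circ$ of dimension $7-r$. If $u,u'$ are collinear and $\dim(D(u)\cap D(u'))=r-2$, then Fact 4.7 forces $N(u)=N(u')$. Hence $N(u)$ is a subspace $N(\xi)$ independent of $u$.

Let $\xi'$ be adjacent to $\xi$. Then $N(\xi)$ is $\Delta$-collinear with all of $\xi'$. So it lies in $\Sigma(\xi')$ and is orthogonal to $\xi'$. It is also $\Delta$-collinear with the points of $\xi\setminus\xi'$, which are near $\xi'$. Therefore $N(\xi)=N(\xi')$, and the lemma follows by connectivity. □

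Let $\rho:\Gamma\to\Delta_N$ be the projection from $N$. It maps each symp $\xi$ isomorphically onto a symp, and the points near $\xi$ onto all points near $\rho(\xi)$. A symp adjacent to $\rho(\xi)$ is determined by a near point and a point of $\rho(\xi)$, so it is again the image of a symp. Hence every symp of $\Delta_N$ is the image of a symp.

Two distinct points with the same image cannot lie in a common symp. Nor can they be at distance 3: a neighbour of one that is symplectic to the other would be $\Delta$-collinear with both. So $\rho$ is an isomorphism.

By Fact 4.10(iv), the span of $\Gamma$ is a complement of $N$ in $C_N$. Uniqueness now follows from Fact 4.8.

### 7.2 The geometry $\mathsf F_{4,4}$

Let $\Gamma\cong\mathsf F_{4,4}(\mathbb K)$ be fully embedded in $\Delta$. By Lemma 4.11 and Fact 4.10(i), each symp is a singular subspace of dimension 6. So the hyperbolic lines of $\Gamma$ are lines of $\Delta$.

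By [8, Lemma 5.36], the lines of $\Gamma$ through a point $z$ therefore form a hyperbolic quadric of rank 4, fully embedded in $\Delta_z$. It is not flat, since singular subspaces of $\Delta_z$ have dimension at most 7. Hence $z^\perp$ lies in a unique symp $\Sigma_z$, where it spans a subspace $W_z$ of dimension 9 with radical $z$. In particular, special pairs of $\Gamma$ are not $\Delta$-collinear. The complement $W_z^\circ$, taken in the span of $\Sigma_z$, has dimension 5.

**Lemma 7.2** *There is a plane $P_z$ of $\Delta$, with $z\in P_z\subseteq W_z^\circ$, such that $M(y)\cap W_z^\circ=P_z$ for every $y\in\Gamma$ symplectic to $z$. Here $M(y)$ is taken with respect to $\Sigma_z$.*

*Proof* Let $\xi$ be the symp through $y$ and $z$. Put $D(y)=z^\perp\cap\xi$, which has dimension 5.

If $y\in\Sigma_z$, then $y\in D(y)^\circ=D(y)+W_z^\circ$. So $\xi\setminus D(y)$ contains a point of $W_z^\circ$. This point is $\Delta$-collinear with all of $z^\perp$, but it is special to the points of $z^\perp\setminus\xi$ by [8, Fact 5.5]. This contradiction shows that $y\notin\Sigma_z$.

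So $M(y)=D(y)+P(y)$, where $P(y)=M(y)\cap W_z^\circ$ is a plane through $z$ that depends only on $\xi$. Two symps through $z$ that meet in a plane contain points $y,y'$ which are symplectic to $z$ and to each other [8, Proposition 5.9]. These points are $\Delta$-collinear, and $\dim(D(y)\cap D(y'))=3$. Fact 4.7 gives $P(y)=P(y')$, and connectivity finishes the proof. □

**Lemma 7.3** *There is a line $N$ of $\Delta$, disjoint from $\Gamma$ and $\Delta$-collinear with all of $\Gamma$.*

*Proof* Let $y,z$ be distinct collinear points. The plane $P_y$ is $\Delta$-collinear with all points of $z^\perp$ that are collinear or symplectic to $y$. These points span the hyperplane of $W_z$ orthogonal to $y$, and some two of them are not $\Delta$-collinear. Hence $P_y\subseteq\Sigma_z$ and $P_y\subseteq y+W_z^\circ$. So $N_{zy}:=P_y\cap W_z^\circ$ is a line not containing $y$.

In a symp through $yz$, choose a point $t$ symplectic to $z$. It is collinear or symplectic to $y$, so $N_{zy}\subseteq M(t)\cap W_z^\circ=P_z$. Thus $N_{zy}=P_y\cap P_z=N_{yz}$.

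Let $x,y,z$ span a plane of $\Gamma$, and suppose that $N_{zx}\ne N_{zy}$. Then the 4-dimensional space $P_x+P_y$ contains $P_z$, $x$ and $y$. But these span a space of dimension 5, because $P_z\cap W_z=z$. So $N_{zx}=N_{zy}$. Since $\Gamma$ and its point residues are connected, all the lines $N_{zy}$ are equal to one line $N$. It lies in each $P_z$ and contains no point of $\Gamma$. □

The projection $\rho:\Gamma\to\Delta_N\cong\mathsf E_{6,1}(\mathbb K)$ maps lines onto lines. Suppose that $\rho(x)=\rho(y)$ with $x\ne y$. Then $x$ is $\Delta$-collinear with all of $y^\perp$. But $y^\perp$ contains a point special to $x$, a contradiction. So $\rho$ is a full embedding.

By [8, Theorems 2 and 3], $\rho(\Gamma)$ is the geometry of absolute points of a symplectic polarity, and it is unique up to collineations of $\Delta_N$. It spans a subspace of dimension 26. By Fact 4.10(iv), the span of $\Gamma$ has dimension at most 26. So this span meets $N$ trivially and lies in a complement of $N$ in $C_N$. Fact 4.8 now shows that $\Gamma$ is unique up to conjugacy. This completes the proof of Theorem 2. □
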